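# A short proof of polynomial mixing for dispersing billiards with flat points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chernov and Zhang proved that, for dispersing billiards with two opposite flat points of order $\beta>2$, the correlations of the collision map are $O((\ln n)^{a+1}/n^a)$, where $a=(\beta+2)/(\beta-2)$. We give a simpler proof. One monotone quantity controls the passage between the flat points. The decay then follows from a bounded variation estimate and elementary Fourier analysis, without invariant manifolds, homogeneity strips or Young towers.

AMS classification numbers: 37D50, 37A25

Keywords: correlations, dispersing billiards, flat points

## 1. Introduction

In a planar billiard, a particle travels along straight lines inside a table $Q$ and is reflected by $\partial Q$. Walls that are convex inward spread nearby trajectories apart, and Sinai [Si70] showed that this makes the dynamics hyperbolic and mixing. If the walls have positive curvature and form no cusps, the correlations of the collision map decay exponentially [Y98, C99, DT14].

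Chernov and Zhang [CZ05b] let the curvature vanish at two points facing each other. Near these *flat points* the boundary is
$$y=\pm g_\beta(x),\qquad g_\beta(x)=|x|^\beta+1,\qquad \beta>2.\tag{1.1}$$
Trajectories linger near the periodic orbit on the $y$ axis, and the decay slows to $O((\ln n)^{a+1}n^{-a})$, with $a=(\beta+2)/(\beta-2)$. The exponent is sharp [BMT21].

Their proof has two layers. The first is an asymptotic analysis of trajectories and wave fronts between the flat points, with exact leading constants and several correction terms. The second is a general scheme [M04, CZ05a], which rests on the construction of Young towers and on estimates for them [Y98, Y99, C99]. As far as we know, later work on these tables builds on both layers.

We replace the first layer by the monotonicity of a Wronskian. This takes about a page (Section 4). For a reader who accepts the general scheme as it is applied in [CZ05b], that page already substitutes for the whole asymptotic analysis.

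We replace the second layer by the following observation. A smooth density pushed forward in time stays regular along increasing curves, so its high frequencies avoid two quadrants of the frequency plane. Pulled backward, it avoids the other two. Hence only low frequencies contribute to correlations, and on low frequencies mixing is automatically uniform.

This also removes a technical obstacle. The scheme assumes uniform curvature and distortion bounds for unstable manifolds, and we do not see how to obtain them at nearly tangential collisions close to a flat point. Our argument does not need them.

Several ingredients are borrowed.

- The window, the expansion exponent and the use of time reversal for the second half of a passage come from [CZ05b].
- Counting visits to a hyperbolic region is Markarian's idea [M04]. Working at a scale tied to $n$ goes back to the Markov sieves of [BSC91].
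- Proposition 3 is a growth lemma for standard pairs [C99, CD09], in the bounded variation form of [LY73, R83].
- Lemma 10 adapts the complexity argument of De Simoi and Tóth [DT14].
- Splitting frequencies into two cones is due to Baladi and Tsujii [BT07]; see [HK90] for a related Fourier argument.

## 2. Statement of results

Let $Q\subset\mathbb R^2$ be a compact connected table of one of the two kinds considered in [CZ05b]. A table of the first kind is bounded by arcs of the two curves (1.1). A table of the second kind is bounded by an arc of $y=g_\beta(x)$ and by the $x$ axis. In both cases the remaining walls are finitely many $C^3$ arcs, convex inward with nowhere vanishing curvature. They stay away from the periodic orbit, and there are no cusps.

The collision space $\mathcal M=\partial Q\times[-\pi/2,\pi/2]$ has the usual coordinates $(r,\varphi)$. The collision map $\mathcal F$ preserves the probability measure $\mu$ proportional to $\cos\varphi\,dr\,d\varphi$. Put
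$$\mathcal C_n(f,g)=\int (f\circ\mathcal F^n)\,g\,d\mu-\int f\,d\mu\int g\,d\mu .$$
A function is *piecewise Hölder* if it is Hölder on the continuity domains of some iterate of $\mathcal F$.

**Theorem 1.** *For every $\beta>2$, every table as above and all piecewise Hölder $f,g$,*
$$|\mathcal C_n(f,g)|\le \mathrm{const}\cdot\frac{(\ln n)^{a}}{n^{a}}\qquad(n\ge2),\qquad a=\frac{\beta+2}{\beta-2}.$$

This contains the theorem of [CZ05b], which has $(\ln n)^{a+1}$ in the numerator. Our aim is the proof rather than the logarithm; for methods of removing such factors see [CZ08].

*Remark.* Besides elementary billiard geometry [CM06], we import one fact about the dynamics: **$\mathcal F$ is mixing with respect to $\mu$.** This is also an input of [CZ05b]. It is Sinai's theorem, extended to semi-dispersing tables by the local ergodic theorem [SC87, LW95, CS10] and Pesin theory [KS86]. The version in [CS10] allows corners and isolated flat points. For $\beta<3$ one counts the flat points as singular and uses [LW95], which allows derivatives to grow polynomially near singularities.

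## 3. Proof of the main Theorem

Positive constants $c,C$ depend only on $Q$ and on a small $\varepsilon>0$ fixed once and for all. Put
$$p=\frac2{\beta-2},\qquad\text{so that}\qquad a=2p+1,\qquad b:=a+2=2p+3>3 .$$

**The return map.** A table of the second kind is unfolded across the $x$ axis. A *flight* joins consecutive collisions with curved walls and crosses the axis at most once. Crossings count as iterations of $\mathcal F$, but are otherwise ignored until Section 6.

The *window* is the part $|x|<\varepsilon$ of the curves (1.1). The endpoints of walls are *corners*. A flight is *short* if both its ends are within $\varepsilon$ of the same corner. Since there are no cusps, the number of consecutive short flights is bounded. For the same reason, the length of any flight is at least $c$ times the distance from either end to the nearest corner.

Let $M$ be the set of collisions with curved walls that lie outside the window and do not end a short flight. On $M$ the curvature $\mathcal K$ is bounded below, and the incoming flight has length at least some $\tau_0>0$. Let $F=\mathcal F^N$ be the first return map to $M$.

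A flight with both ends in the window is nearly vertical. So every return $X_0,\dots,X_n=F(X_0)$, made of $n\le N\le 2n$ flights, is of one of two types:

- a *brief return*, with $n\le C$;
- a *passage*, where $n\ge3$, the points $X_1,\dots,X_{n-1}$ lie in the window, and $X_0,X_n$ lie on the curves (1.1) with $|x|=O(\varepsilon)$.

**Fronts.** A divergent family of incoming trajectories is an increasing curve $s\mapsto(r,\varphi)$. Its width and angular spread on arrival are
$$J=\cos\varphi\,|r'|>0,\qquad P=|\varphi'|-\mathcal K|r'|>0 .$$
We take these to be locally absolutely continuous, and put $\mathcal B=P/J$ and $R=2\mathcal K/\cos\varphi$. If $\tau_m$ is the length of the flight ending at $X_m$, the mirror equation reads
$$P_{m+1}=P_m+R_mJ_m,\qquad J_{m+1}=J_m+\tau_{m+1}P_{m+1},\qquad \frac1{\mathcal B_{m+1}}=\tau_{m+1}+\frac1{\mathcal B_m+R_m}.\tag{3.1}$$
In particular $J$ and $P$ never decrease.

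A *front* is such a curve $W$ in $M$, over one wall, with $c_0\le\mathcal B\le1/\tau_0$ for a small fixed $c_0$. It carries the measure $ds$, of total mass $|W|$. Its *length* is $\int J\,ds\le C$. We measure its irregularity by
$$Z(W)=\sup\frac1J+\int\frac{\kappa}{J}\,ds,\qquad \kappa=\max\Big\{\frac{|J'|}J,\frac{|P'|}P\Big\}.$$

*Mark* the corners, the points at distance $\varepsilon$ from them, and the ends of the window. We cut a moving front at every ray that meets a marked point or touches a wall. These rays form finitely many decreasing curves in $\mathcal M$, so one flight makes boundedly many cuts in any increasing curve.

The curves obtained after $j$ returns, still parametrized by $s$, are the *$j$-pieces* of $W$. The number of iterations of $\mathcal F$ used is the *duration* of the piece.

Pieces are again fronts, by (3.1). Indeed, the curvature is bounded below at $X_0$ in a brief return. In a passage it is bounded below at $X_{n-1}$ or $X_{n-2}$, since otherwise $X_n$ would lie in the window.

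During a passage $x$ is monotone along each curve, so at each flight at most one subcurve stays in the window and at most two leave. Hence, uniformly in $m$, there are boundedly many 1-pieces with $N=m$, and $\mathcal F^m(W\cap\{N>m\})$ consists of boundedly many curves.

**Frequencies.** In the coordinates $(r,\sin\varphi)$, rescaled, $\mathcal M$ is the unit square and $\mu$ is Lebesgue measure. We regard the square as a torus.

Fix a smooth even function $0\le\chi\le1$, supported in $(-1,1)$ and equal to 1 on $[-\frac12,\frac12]$. On the integers let $\chi_0=1_{\{0\}}$, and for $u\ge1$ let
$$\chi_u(\omega)=\big(\chi(\omega/2^u)-\chi(\omega/2^{u-1})\big)1_{\omega>0},\qquad\chi_{-u}(\omega)=\chi_u(-\omega).$$
Let $\Delta_{uv}$ be the Fourier multiplier $\chi_u(\omega_1)\chi_v(\omega_2)$. We call $\max\{|u|,|v|\}$ its *level*. The sum $S_l$ of all $\Delta_{uv}$ of level at most $l$ is the multiplier $\chi(\omega_1/2^l)\chi(\omega_2/2^l)$. All these operators have kernels uniformly bounded in $L^1$, and $0\le S_l\le1$ on $L^2$.

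The following propositions are proved in Sections 4–6.

**Proposition 2.** *There is $\lambda>1$ such that every return expands every front by a factor $\Lambda=J_n/J_0\ge\max\{\lambda,cN^b\}$. During a passage, $\mathcal K(X_m)\le C(1+\min\{m,n-m\})^{-2}$.*

**Proposition 3.** *Every 1-piece $V$ of a front $W$ satisfies $Z(V)\le CN^{-2b/3}Z(W)$. There is $\vartheta<1$ such that, for all $t,k\ge0$,*
$$\sum_{j\ge k}\ \sum_{j\text{-pieces }V\text{ of duration }t}Z(V)\le C\big(\vartheta^kZ(W)+|W|\big).$$

**Proposition 4.** *Let $uv\ge0$, and let $\Delta_{uv}$ have level $\ell\ge1$. There are numbers $e_m$ with $\sum_{m\ge0}e_m\le C2^{-\ell/10}$ such that, for every front $W$,*
$$\big\|\Delta_{uv}\,\mathcal F^m_*\big(ds|_{W\cap\{N>m\}}\big)\big\|_1\le e_mZ(W).$$

We now derive Theorem 1. A 1-piece has bounded length, so its mass is at most $C\sup(1/J_n)\le CN^{-b}Z(W)$. Hence
$$|W\cap\{N>m\}|\le Cm^{-a-1}Z(W).\tag{3.2}$$

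The measure $\mu|_M$ is a superposition, with finite total weight, of fronts with bounded $Z$. To see this, take the fans of rays issued from single boundary points, parametrized by $s=\sin\varphi_*$, where $\varphi_*$ is the angle at the source. On arrival in $M$ they have $P=1/\cos\varphi_*$ and $J=\tau/\cos\varphi_*$, and $\tau\ge\tau_0$ has bounded variation.

Therefore $\mu(M\cap\{N>m\})\le Cm^{-a-1}$. By ergodicity,
$$\mu=\sum_{m\ge0}\mathcal F^m_*\big(\mu|_{M\cap\{N>m\}}\big).\tag{3.3}$$

For $k\ge1$, let $G_{n,k}$ be the set of points that visit $M$ more than $k$ times among the iterates $1,\dots,n$. We claim that
$$\mu(G_{n,k}^c)\le C(k/n)^a.\tag{3.4}$$
We may assume $h=\lfloor n/(2k+2)\rfloor\ge1$. By (3.3), the set $A$ of points that avoid $M$ during the next $h$ iterates has measure at most $Ch^{-a}$. An orbit starting outside $G_{n,k}$ lies outside $A$ at no more than $(k+1)h\le n/2$ of the times $0,\dots,n-1$. Markov's inequality gives $\mu(G^c_{n,k})\le2\mu(A)$, which proves (3.4).

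Write $Uf=f\circ\mathcal F$. Let $\mathcal E_L$ be the space of real trigonometric polynomials with mean zero and frequencies in $(-2^L,2^L)^2$.

**Lemma 5.** *For $L,l\ge1$, $f,g\in\mathcal E_L$ and $n',n''\ge n\ge1$,*
$$|\langle g,U^{n'}(1-S_l)U^{n''}f\rangle|\le C2^{-l/30}\|f\|_2\|g\|_2+C(L/n)^a\|f\|_\infty\|g\|_\infty .$$

*Proof.* Choose $k\le CL$ with $\vartheta^k8^L\le1$, and put $\Phi g=U^{-n'}(1_{G_{n',k}}\,g)$. We first show that, for any smooth $g$ and any $\Delta_{uv}$ with $uv\ge0$ and level $\ell\ge1$,
$$\|\Delta_{uv}\Phi g\|_1\le C2^{-\ell/10}\big(\|g\|_1+\vartheta^k\|g\|_{C^1}\big).\tag{3.5}$$

By (3.3), $g\mu$ is a superposition of measures $\mathcal F^m_*((g\circ\mathcal F^m)\,ds)$. Here $s$ runs over a 1-piece of one of the fans, and $0\le m<N$. The $m$th image is a monotone curve, so $g\circ\mathcal F^m$ has supremum and variation at most $C\|g\|_{C^1}$. Slicing its positive and negative parts by level sets, we write it without cancellation as a signed superposition of indicators of intervals, with total weight at most $C\|g\|_{C^1}$.

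Move each interval forward to its next visit to $M$. Each 1-piece is used for $N$ values of $m$, and $\sum_N N^{1-2b/3}<\infty$. By Proposition 3 we obtain a signed superposition of fronts with total $Z$ at most $C\|g\|_{C^1}$ and total mass $\|g\|_1$.

Let $W$ be one of these fronts, reached at time $t_0\ge1$. At time $n'$, the part of $W$ coming from $G_{n',k}$ consists of the curves $\mathcal F^m(V\cap\{N>m\})$, where $m\ge0$ and $V$ is a $j$-piece of $W$ with $j\ge k$ and duration $n'-t_0-m$. Propositions 3 and 4 bound their contribution by $\sum_me_m\,C(\vartheta^kZ(W)+|W|)$. This proves (3.5).

Since $\|S_{L+1}h\|_{C^1}\le C8^L\|h\|_1$, the operator $\Delta_{uv}\Phi S_{L+1}$ has norm at most $C2^{-\ell/10}$ on $L^1$. Its norm on $L^\infty$ is at most $C$. The Riesz–Thorin theorem now gives
$$\|\Delta_{uv}\Phi g\|_2\le C2^{-\ell/20}\|g\|_2\qquad(g\in\mathcal E_L,\ uv\ge0),$$
because $S_{L+1}$ is the identity on $\mathcal E_L$.

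The involution $\iota(r,\varphi)=(r,-\varphi)$ conjugates $\mathcal F$ to $\mathcal F^{-1}$ and $\Delta_{u,v}$ to $\Delta_{u,-v}$. So the same bound holds, when $uv\le0$, for $\Psi f=U^{n''}(1_{\iota G_{n'',k}}f)$.

Expand $1-S_l$ into the $\Delta_{uv}$ of level greater than $l$. Apply each of them to $\Phi g$ if $uv\ge0$, and to $\Psi f$ otherwise. There are $O(\ell)$ terms of level $\ell$, so
$$|\langle\Phi g,(1-S_l)\Psi f\rangle|\le C2^{-l/30}\|f\|_2\|g\|_2 .$$
By (3.4), removing the two indicator functions costs at most $C(L/n)^a\|f\|_\infty\|g\|_\infty$. ∎

*Proof of Theorem 1.* Fix a large $L$ and put
$$\Gamma(n)=\sup\big\{|\langle g,U^mf\rangle|:\ m\ge n,\ f,g\in\mathcal E_L,\ \|f\|_\infty,\|g\|_\infty\le1\big\}.$$
For such $f,g,m$ and for $l\le L$, set
$$f_1=S_LU^nf,\qquad g_1=S_LU^{-n}g,\qquad f_2=S_lU^nf_1,\qquad g_2=S_lU^{-n}g_1 .$$
These functions lie in $\mathcal E_L$ and are uniformly bounded. Since $0\le S_L\le1$,
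$$\|f_2\|_2^2\le\|f_1\|_2^2\le\langle f_1,U^nf\rangle\le C\Gamma(n),$$
and the same bounds hold for $g_1,g_2$.

Apply Lemma 5 twice with $S_L$, and then twice with $S_l$:
$$\langle g,U^{m+4n}f\rangle=\langle g_1,U^{m+2n}f_1\rangle+O\big(2^{-L/30}+(L/n)^a\big),$$
$$\langle g_1,U^{m+2n}f_1\rangle=\langle g_2,U^mf_2\rangle+O\big(2^{-l/30}\Gamma(n)+(L/n)^a\big).$$
The functions $f_2,g_2$ lie in the finite-dimensional space $\mathcal E_l$. So mixing gives $|\langle g_2,U^mf_2\rangle|\le\eta_l(n)\|f_2\|_2\|g_2\|_2$, where $\eta_l(n)\to0$ as $n\to\infty$ and $\eta_l$ does not depend on $L$.

Fix $l$ large, and then $L_0$ large. For $n\ge L\ge L_0$ we obtain
$$\Gamma(5n)\le\tfrac12\,5^{-a}\,\Gamma(n)+C(L/n)^a+C2^{-L/30}.$$
Induction along $n=5^jL$, starting from $\Gamma(L)\le1$, and the monotonicity of $\Gamma$ give
$$\Gamma(n)\le C(L/n)^a+C2^{-L/30}\qquad(n\ge L).$$

A piecewise Hölder function $f$ is bounded, and its discontinuities lie on finitely many monotone curves. Hence $\|f-S_Lf\|_1=O(2^{-\gamma L})$ for some $\gamma>0$, and likewise for $g$. Subtract the means, replace $f,g$ by $S_Lf,S_Lg$, and take $L$ to be a large multiple of $\ln n$. ∎

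## 4. Proof of Proposition 2

In every return $J_n\ge J_0+\tau_0P_1\ge(1+\tau_0R_0)J_0$, and $R_0\ge c$. This gives $\lambda$, and it remains to consider passages with large $n$.

Let $x_m$ be the abscissa of $X_m$, and assume by symmetry that $x_0>0$. Let $w_m$ be the angle between the $m$th flight and the vertical, counted positive toward decreasing $x$. Put $\theta(x)=\arctan g_\beta'(x)$ and $\theta_m=\theta(x_m)$. Then
$$x_{m-1}-x_m=\tau_m\sin w_m,\qquad w_m-w_{m+1}=2\theta_m,\qquad|\varphi_m|=|w_{m+1}+\theta_m|,\tag{4.1}$$
where $\tau_m=(g_\beta(x_{m-1})+g_\beta(x_m))/\cos w_m\in[2,3]$.

Let $k$ be the largest index with $x_0>\dots>x_k\ge0$, and let $k'$ be the corresponding index for the reversed passage. After step $k$ the trajectory turns back or crosses the $y$ axis. By (4.1), $|x_m|$ then increases for $m\ge k+1$. So $k+k'\in\{n-1,n\}$.

**Lemma 6.** *For $1\le m\le k$ we have $x_m\le Cm^{-p}$ and $w_m\le Cm^{-p-1}$.*

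*Proof.* For $1\le j\le m$ we have $w_j\ge w_m+2(m-j)\theta_m$. Summing over $h<j\le m$, where $h=\lfloor m/2\rfloor$ and $m\ge3$, gives
$$x_h\ge c\,(mw_m+m^2x_m^{\beta-1}).\tag{4.2}$$
Let $Y$ be the maximum of $m^px_m$ over $1\le m\le k$. If it is attained at some $m\ge3$, then (4.2) and the identity $p(\beta-1)=p+2$ give $Y^{\beta-1}\le Cm^px_h\le CY$. So $Y\le C$ in all cases. The bound on $w_m$ now follows from (4.2). ∎

Since $\mathcal K\le C|x|^{\beta-2}$, the lemma and its time reversal prove the curvature bound in Proposition 2.

They also show that $k,k'\ge cn$. Indeed, by (4.1) the small quantity $H_m=|x_m|^\beta+w_m^2$ satisfies
$$|H_{m+1}-H_m|\le CH_m^{3/2-1/\beta}=CH_m^{1+1/(2p+2)}.$$
So $H_m^{-1/(2p+2)}$ has bounded increments. It is at least $ck$ at $m=k$, and at most $C$ at $m=n$. Thus $k'\ge ck-C$, and symmetrically $k\ge ck'-C$.

**Lemma 7.** *Every solution of (3.1) with $J_0>0$ and $P_0\ge0$ satisfies $P_m\ge cm^{p+1}J_0$ for $1\le m\le k$.*

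*Proof.* Consider
$$E_m=P_mw_m+\frac{2J_{m-1}\theta_m}{\tau_m}=P_mw_{m+1}+\frac{2J_m\theta_m}{\tau_m}.$$
The two expressions agree by (3.1) and (4.1). This is a discrete Wronskian of the front with the variation that shifts the trajectory by one collision.

For $m<k$ we have $\tau_m\ge\tau_{m+1}$, and $\theta$ is convex for small $x\ge0$. Hence
$$E_{m+1}-E_m=J_m\Big[R_mw_{m+1}-2\Big(\frac{\theta_m}{\tau_m}-\frac{\theta_{m+1}}{\tau_{m+1}}\Big)\Big]\ge J_m\big[R_mw_{m+1}-2\theta'(x_m)\sin w_{m+1}\big].$$
The right side is nonnegative, because $\theta'=\mathcal K/\cos\theta$ and $\cos\varphi_m\le\cos\theta_m$.

Now $P_1\ge cJ_0$ and $x_1+3w_1\ge\varepsilon$, so $E_m\ge E_1\ge cJ_0$. On the other hand $J_{m-1}\le CmP_m$, so Lemma 6 gives $E_m\le Cm^{-p-1}P_m$. ∎

Summing Lemma 7 over $m$ gives $J_k\ge ck^{p+2}J_0$.

Let $(J^*,P^*)$ solve (3.1) along the reversed passage, with $J_0^*=1$ and $P_0^*=0$. The Wronskian $PJ^*+JP^*$ is constant along the trajectory. On the last flight it equals $P_n+J_nR_n\le CJ_n$. On flight $k+1$ it is at least $J_kP^*_{k'}$. Applying Lemma 7 to the reversed passage, we get
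$$J_n\ge c\,k^{p+2}(k')^{p+1}J_0\ge c\,n^{2p+3}J_0 .\qquad∎$$

## 5. Proof of Proposition 3

The recurrences (3.1) have nonnegative coefficients, so differentiating them gives
$$\kappa_{m+1}\le\kappa_m+\sigma_m,\qquad\sigma_m=\frac{|R_m'|}{\mathcal B_m+R_m}+\mathcal B_{m+1}|\tau_{m+1}'|.\tag{5.1}$$
Along each curve $r$ and $\varphi$ are monotone, and $|d\tau_{m+1}|\le|dr_m|+|dr_{m+1}|$. So $\mathcal K$, $\cos\varphi$ and $\tau$ have bounded variation.

**Lemma 8.** *At each collision of a brief return, $(1+R)^{-1/3}$ has bounded variation along every curve.*

*Proof.* Outside the window this is clear, since $\mathcal K$ is $C^1$ and bounded below.

In the window, consider one side of the flat point and move away from it. There $d\ln\mathcal K/dr$ is comparable to $1/|x|$, while $|d\ln\cos\varphi/dr|\le R/2+\mathcal B$. Also $\mathcal B\le1/\tau$ is bounded independently of $\varepsilon$. So $R$ can decrease only where $R\ge c/|x|$.

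At such points $R^{-1}\le C|x|$, and hence $R^{1-\beta}\le C|x|^{\beta-2}/R\le C\cos\varphi$. The total increase of $(1+R)^{-1/3}$ is therefore at most
$$C\int|x|^{1/3}\,|d\ln\mathcal K|+C\int(\cos\varphi)^{1/(3\beta-3)}\,|d\ln\cos\varphi|\le C .$$
A bounded function with bounded total increase has bounded variation. ∎

**Lemma 9.** *Let $V$ be a $j$-piece of $W$, $j\ge1$, and let $\Lambda_V$ be the infimum on $V$ of the total expansion. Then $Z(V)\le Cj\Lambda_V^{-2/3}Z(W)$.*

*Proof.* We show that on every 1-piece of every front
$$\int\Lambda^{-1/3}\sum_{m<n}\sigma_m\,ds\le C.\tag{5.2}$$

In a passage, $1/\mathcal B_m\le Cn$ and $\mathcal B_{m+1}\le\frac12$. The variation of $R_m$ is at most $C\sup\mathcal K(X_m)$, and these suprema have bounded sum by Proposition 2. Hence $\int\sum_m\sigma_m\,ds\le Cn\le C\inf\Lambda^{1/3}$.

In a brief return, $\mathcal B_m\ge c$ and $\Lambda\ge\tau_0(\mathcal B_m+R_m)\ge\tau_0\mathcal B_{m+1}$. Since $\mathcal B_{m+1}\le1/\tau_{m+1}$,
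$$\Lambda^{-1/3}\sigma_m\le C(1+R_m)^{-4/3}|R_m'|+C\tau_{m+1}^{-2/3}|\tau'_{m+1}| .$$
The first term has bounded integral by Lemma 8. So does the second, because $\tau_{m+1}$ is at least $c$ times the distance from either end of the flight to the nearest corner. This proves (5.2).

Now sum (5.1) over the $j$ returns. For the terms belonging to a return with expansion $\Lambda$, use that the final width satisfies $1/J\le\Lambda_V^{-2/3}\Lambda^{-1/3}/J_0$. ∎

With Proposition 2, this proves the first assertion of Proposition 3. For the second we need to count pieces.

**Lemma 10.** *Given $t\ge1$ and $R^*$, there is $\delta>0$ with the following property. A front of length at most $\delta$ has at most $Ct$ pieces of duration $t$ that contain a point with $R\le R^*$ at all collisions before the last. The constant $C$ does not depend on $t$ or $R^*$.*

*Proof.* Before each flight, replace every subcurve by the smallest interval containing those of its points that have had $R\le R^*$ so far. Discard the subcurve if it has none. It suffices to show that, during each of the first $t$ flights, at most one of these intervals is cut.

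Suppose this fails for a sequence of fronts whose lengths tend to zero. Pass to a subsequence along which the pattern of cuts is constant and each interval shrinks to a single collision. Let $L$ be the outgoing line of that limit collision. All statements below concern late terms of the sequence.

Call an interval *spent* if none of its outgoing rays, taken as half-lines, meets $L$. When the limit collision is tangential, we disregard a small fixed initial segment of each ray.

(i) *An interval with a tangential limit is spent.* The bound $R\le R^*$ forces the limit to be at a flat point, and gives $|x|^{\beta-2}=O(\cos\varphi)$. So at the collision point, both the slope of the wall and the distance from $L$ are $o(\cos\varphi)$. The outgoing ray therefore crosses $L$ at distance $o(1)$ from the flat point, and then recedes from it on the side opposite the wall. The same holds for every ray lying between two such rays.

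(ii) *A ray at which a cut occurs meets $L$ no later than its arrival at the next wall.* If the ray passes through a marked point, then so does $L$. If it touches a wall, then $L$ touches that wall nearby, and two tangents to a convex arc cross between their points of contact.

(iii) *A spent interval is not cut, and its image is spent.* The first claim follows from (ii). For the second we may assume, by (i), that the next limit collision is not tangential. The rays arrive off $L$ and do not approach it, and reflection in a convex wall preserves this property relative to the reflected line.

(iv) *Any interval has at most one image that is not spent.* Its rays diverge from one another. If one of them lies on $L$, the others miss $L$, and the claim follows as in (iii).

Otherwise, all rays that meet $L$ cross it in the same direction, say from left to right, since two rays crossing in opposite directions would intersect. Every subcurve except the leftmost is bounded on the left by a cut ray, which by (ii) has already reached $L$. So the rays of that subcurve arrive to the right of $L$ and move away from it. As in (iii), its image is spent.

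Thus at each stage at most one interval is not spent, and only that interval can be cut. This is a contradiction. ∎

Fix $q\ge1$. Let $\alpha_t$ be the supremum, over fronts $W$ of length at most $\delta$, of $\sum Z(V)/Z(W)$, where $V$ runs over the $q$-pieces of duration $t$. Uniformly in $\delta$, the sequence $(\alpha_t)$ is dominated by the $q$-fold convolution of the summable sequence $Ct^{-2b/3}$.

Each such piece has $\Lambda_V\ge c\lambda^q(t/q)^b$, since one of its returns lasts at least $t/q$. There are at most $C^t$ of them. By Lemma 9, those with $\Lambda_V\ge\Lambda^*$ contribute arbitrarily little when $\Lambda^*$ is large. Each of the others contains a point with $R\le\Lambda^*/\tau_0$ at all collisions before the last, so Lemma 10 counts them. By dominated convergence,
$$\lim_{\delta\to0}\sum_t\alpha_t\le\sum_tCt\,q\,\big(\lambda^q(t/q)^b\big)^{-2/3}\le Cq^{1+2b/3}\lambda^{-2q/3}.$$
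Fix $q$, and then $\delta$, so that $\sum_t\alpha_t\le\frac14$.

A front $V$ longer than $\delta$ can be divided into arcs with lengths in $[\delta/2,\delta]$. On each arc, $\sup(1/J)$ is at most $\int(\kappa/J)\,ds$ plus $2/\delta$ times the mass. So the values of $Z$ on the arcs add up to at most $2Z(V)+2|V|/\delta$.

Let $z_{t,j}$ and $\nu_{t,j}$ be the total $Z$ and the total mass of the $j$-pieces of $W$ of duration $t$. Dividing a curve does not decrease its total $Z$, so
$$z_{t,j+q}\le\sum_i\alpha_i\Big(2z_{t-i,j}+\frac2\delta\,\nu_{t-i,j}\Big),\qquad\sum_j\nu_{t,j}\le|W| .$$
For any $T$, the finite numbers $y_k=\max_{t\le T}\sum_{j\ge k}z_{t,j}$ therefore satisfy
$$y_{k+q}\le\tfrac12y_k+C|W|,\qquad y_0\le CZ(W)+y_q .$$
Hence $y_k\le C(2^{-k/q}Z(W)+|W|)$, uniformly in $T$. ∎

## 6. Proof of Proposition 4

Let $h$ be the kernel of $\Delta_{uv}$. For $\xi=(\xi_1,\xi_2)$ with positive components, let $H_\xi$ have Fourier coefficients $\chi_u(\omega_1)\chi_v(\omega_2)/(2\pi i\,\omega\cdot\xi)$. Then $\xi\cdot\nabla H_\xi=h$.

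Because $uv\ge0$, there is no cancellation in $\omega\cdot\xi$. In the variables $\omega_1/2^{|u|}$ and $\omega_2/2^{|v|}$, the symbol has fixed compact support, and each of its derivatives is $O(2^{-\ell}/\min\xi)$. (If $u$ or $v$ is zero, only one variable is present.) The same is true after applying $\xi_1\partial_{\xi_1}$ or $\xi_2\partial_{\xi_2}$. Poisson summation then gives
$$\|H_\xi\|_1+\|\xi_1\partial_{\xi_1}H_\xi\|_1+\|\xi_2\partial_{\xi_2}H_\xi\|_1\le C2^{-\ell}/\min\xi .$$

Let $Y(s)$ be an increasing curve with velocity $\xi(s)$. Integrating $\frac d{ds}H_{\xi(s)}(\,\cdot-Y(s))$ along it yields
$$\|\Delta_{uv}(Y_*ds)\|_1\le C2^{-\ell}\Big(\sup\frac1{\min\xi}+\int\frac{|d\ln\xi_1|+|d\ln\xi_2|}{\min\xi}\Big).\tag{6.1}$$

Put $D=2^{\ell/10}$. For $m\ge D$, (3.2) allows us to take $e_m=Cm^{-a-1}$.

For $m<D$, consider one of the boundedly many curves in $\mathcal F^m(W\cap\{N>m\})$. Crossings of the $x$ axis now count as collisions with $\mathcal K=0$; formulas (3.1) and (5.1) remain valid.

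Discard the parameters for which $\cos\varphi<D^{-3}$ at one of the collisions $0,\dots,m$. Since $ds=\cos\varphi\,|dr|/J$, the discarded mass is at most $CD^{-2}Z(W)$. Since $\varphi$ is monotone at each collision, what remains is an interval.

On this interval each $R_i$ has supremum and variation at most $CD^3$. By (3.1), $c/D\le\mathcal B_i\le CD^4$, and so $\int\sum_{i<m}\sigma_i\,ds\le CD^5$. Up to orientation and constant factors, the velocity of the curve is
$$\xi=\big(J_m/\cos\varphi,\ P_m\cos\varphi+\mathcal KJ_m\big).$$
Therefore $\min\xi\ge cD^{-3}J_0$, and each component satisfies
$$|d\ln\xi_e|\le\kappa_m\,ds+|d\ln\cos\varphi|+CD^4|d\mathcal K| .$$

By (5.1), the right side of (6.1) is at most $C2^{-\ell}D^8Z(W)$. So we may take $e_m=C(D^{-2}+2^{-\ell}D^8)$ for $m<D$, and
$$\sum_me_m\le C\big(D^{-a}+D^{-1}+2^{-\ell}D^9\big)\le C2^{-\ell/10}.\qquad∎$$
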